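\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\U}{\mathcal U}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Norm}[1]{\Big\lVert #1\Big\rVert}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\newcommand{\Um}{\mathrm{UMD}^-_{\mathrm{PW}}}
\newcommand{\Up}{\mathrm{UMD}^+_{\mathrm{PW}}}
\DeclareMathOperator{\Var}{Var}

\title{Stochastic integration with respect to\\ cylindrical L\'evy processes in Banach spaces}
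\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Banach spaces in which integrability with respect to arbitrary cylindrical L\'evy processes can be decided path by path. A separable Banach space is UMD if and only if, for every cylindrical L\'evy process, a predictable operator-valued process has a semi-martingale in this space as its integral exactly when almost all of its paths do. Each of the two implications is characterised by a one-sided inequality for Paley--Walsh martingales, and it holds for all cylindrical L\'evy processes as soon as it holds for real Brownian motion. No moment, symmetry, path regularity or Hilbert--Schmidt condition is imposed. As the main step we show that the decoupling inequality for Paley--Walsh martingales implies the one for all adapted sequences, which answers a question of Cox and Geiss.
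\end{abstract}

\section{Introduction}

A cylindrical L\'evy process in a Banach space $U$ attaches a real L\'evy process to every functional on $U$, linearly and continuously, without requiring that these processes are the projections of a process with values in $U$. The notion was developed by Applebaum and Riedle \cite{AR}, and it covers cylindrical Brownian motion, stable white noise and all genuine L\'evy processes. To use such a process as a multiplicative noise, one must know which random operator-valued functions can be integrated against it.

The first answer without moment conditions is due to Jakubowski and Riedle \cite[Th.~5.1]{JR}. They show that every adapted c\`agl\`ad process of Hilbert--Schmidt operators between Hilbert spaces is integrable, and that its integral is a semi-martingale. Bod\'o and Riedle \cite{BR} extend this to predictable integrands. They prove that a predictable Hilbert--Schmidt valued process is integrable if and only if almost all of its paths are integrable as deterministic functions. To our knowledge this is the strongest result for arbitrary cylindrical L\'evy processes, and it is the basis of the theory of evolution equations in \cite{BCJR}.

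In Banach spaces, the pathwise criterion is known for Brownian motion when the target space is UMD; see McConnell \cite{McC} and van Neerven, Veraar and Weis \cite{NVW}. For cylindrical L\'evy processes, Riedle \cite{R} treats deterministic integrands. Kosmala and Riedle \cite{KR} treat $p$-summing integrands in spaces of martingale type $p$, assuming weak moments of order $p$. Moment estimates for Poisson integrals and tangent martingales are obtained by Dirksen \cite{D} and Yaroslavtsev \cite{Y}. Recently, Bod\'o and Yaroslavtsev \cite{BY} proved tail estimates for conditionally symmetric tangent processes in UMD spaces and announced applications to symmetric stable integrators.

In this work we establish the pathwise criterion for all cylindrical L\'evy processes and all predictable processes of bounded operators from $U$ to a separable Banach space $V$, and we identify exactly the spaces $V$ in which it is valid. Our main result, Theorem~\ref{th.main}, states that
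\begin{align*}
 \text{pathwise integrability implies integrability}
 &\iff V\text{ has }\Um,\\
 \text{integrability implies pathwise integrability}
 &\iff V\text{ has }\Up.
\end{align*}
The conditions on the right are the two halves of the UMD property, tested on Paley--Walsh martingales only. The first also holds in some non-reflexive spaces, such as $L^1$. If one of them fails, then the corresponding implication fails already for real Brownian motion. In Hilbert spaces we obtain an explicit criterion which contains those of \cite{JR} and \cite{BR} and no longer requires Hilbert--Schmidt operators.

To explain the approach, let $\Psi$ be an integrand and $L$ the integrator. For each $v^*\in V^*$ the real integral $\int\Psi^*v^*\,dL$ is easy to define, and the task is to represent all these integrals by one process in $V$. Three problems arise:
\begin{enumerate}
\item[(1)] the increments of $L$ are in general neither Gaussian nor symmetric, so that a decoupling inequality for general tangent sequences is needed;
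\item[(2)] as emphasised in \cite{JR}, the process $L$ cannot be split linearly into a martingale and a remainder;
\item[(3)] the geometric conditions must be recovered from a purely qualitative statement on the existence of integrals.
\end{enumerate}
Problem (1) is the main obstacle. Cox and Geiss \cite{CG} show that decoupling for Paley--Walsh martingales suffices for Brownian integrals, and they leave open whether it implies decoupling for all martingales; see problem (P2) in their introduction. In Section~\ref{se.dec} we prove that it does. At each step we draw many conditionally independent candidates for the next increment, give them random weights, and continue with the candidate of largest weight. We solve Problem (2) in Section~\ref{se.rad} by splitting the integral instead of the integrator: jumps are truncated according to their norm in $V$, which is a linear operation on the functionals $v^*$. Problem (3) is solved in Section~\ref{se.int}.

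\section{Preliminaries}

Let $U$ be a real Banach space and $V$ a separable real Banach space. We fix $T>0$ and a probability space $(\Omega,\mathcal A,P)$ with a filtration $(\F_t)$ satisfying the usual conditions. We write $\norm{X}_2=(E\norm{X}^2)^{1/2}$, and \emph{ucp} stands for uniform convergence on $[0,T]$ in probability. A $V$-valued \emph{semi-martingale} is the sum of a c\`adl\`ag local martingale and an adapted c\`adl\`ag process whose paths have finite variation in norm. Each $\xi\in L^2_P(\Omega;V)$ generates a c\`adl\`ag martingale $E[\xi\mid\F_t]$, by approximation with simple random variables and Doob's inequality.

A sequence $(v_n^*)$ in the closed unit ball of $V^*$ is \emph{norming} if $\norm v=\sup_n|\dual{v}{v_n^*}|$ for all $v\in V$. In this case the map
\[
 \iota\colon V\to\R^{\N},\qquad \iota v=(\dual{v}{v_n^*})_{n\in\N},
\]
is continuous and injective. By the Lusin--Souslin theorem its range and its inverse are Borel measurable.

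The letters $\eps$ and $r$ with indices denote independent symmetric signs. We use the following facts; see \cite{MP} and \cite[Ch.~9]{LT} for the first two and \cite{P} for the third, which is due to James.
\begin{enumerate}
\item[(G1)] If $V$ does not have finite cotype, then for each $n$ it has a subspace which is $2$-isomorphic to $\ell^\infty_n$.
\item[(G2)] If $V$ has finite cotype, then there are $c,p<\infty$ such that
$\norm{\sum\zeta_kx_k}_2\le c\norm{\zeta_1}_{L^p}\norm{\sum r_kx_k}_2$
for all finite sequences $x_k\in V$ and all i.i.d.\ symmetric real random variables $\zeta_k$.
\item[(G3)] If $V$ is not reflexive, then there is $\delta>0$ such that for each $n$ some martingale for the coordinate filtration of $\{-1,1\}^n$ takes values in the unit ball and has all $n$ differences of norm at least $\delta$.
\end{enumerate}

\begin{definition}
A \emph{cylindrical L\'evy process} in $U$ is a family $(L(t):t\ge0)$ of continuous linear maps $L(t)\colon U^*\to L^0_P(\Omega;\R)$ such that $(Lu_1,\dots,Lu_n)$ is an $(\F_t)$-L\'evy process in $\R^n$ for all $u_1,\dots,u_n\in U^*$.
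\end{definition}

Let $\theta(x)=(x\wedge1)\vee(-1)$. If $(a(u),\sigma^2(u),\nu_u)$ are the characteristics of $Lu$ for the truncation function $\theta$, we put
\[
 q(u):=\sigma^2(u)+\int_\R\theta^2\,d\nu_u,\qquad \rho(u):=|a(u)|+q(u).
\]
The functions $a$ and $q$ are continuous on $U^*$ by the convergence theorem for infinitely divisible laws \cite[Th.~VII.2.9]{JS}. The next lemma is a version of the classical representation of infinitely divisible families.

\begin{lemma}\label{le.rep}
Let $\U$ be a closed separable subspace of $U^*$. There are countably many independent Brownian motions $(W_j)_{j\in\mathcal J}$, an independent Poisson random measure $N$ on $[0,T]\times Z$ with $\sigma$-finite intensity $ds\otimes\nu$, and a Borel function $g\colon\U\times S\to\R$, where $S$ is the disjoint union of $\mathcal J$ and the standard Borel space $Z$, such that
\begin{align}
 L(t)u={}&t\,a(u)+\sum_{j}g(u,j)W_j(t)+\int_0^t\!\!\int_Z\theta(g(u,z))\,\tilde N(ds,dz)\notag\\
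 &+\int_0^t\!\!\int_Z\big(g(u,z)-\theta(g(u,z))\big)\,N(ds,dz)\label{eq.rep}
\end{align}
for all $u\in\U$, with $\tilde N=N-ds\otimes\nu$. The pair $(W,N)$ is adapted, and its increments after time $t$ are independent of $\F_t$. If $\mu$ denotes the measure on $S$ which is the counting measure on $\mathcal J$ and $\nu$ on $Z$, then $u\mapsto g(u,\cdot)$ is linear and continuous from $\U$ to $L^0(\mu)$.
\end{lemma}

\begin{proof}
Choose linearly independent vectors $u_n$ whose span $\U_0$ is dense in $\U$. Let $N$ be the jump measure of $(Lu_n)_{n\in\N}$ on $Z=\R^\N\setminus\{0\}$, and obtain the $W_j$ by orthonormalising the Gaussian parts of the $Lu_n$. For $u=\sum c_nu_n\in\U_0$ put $g(u,z)=\sum c_nz_n$, and let $g(u,j)$ be the coefficients of the Gaussian part. Then \eqref{eq.rep} is the finite-dimensional L\'evy--It\^o decomposition, and
\begin{equation}\label{eq.q}
 q(u)=\sum_jg(u,j)^2+\int_Z\theta(g(u,z))^2\,\nu(dz).
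\end{equation}
Since $q$ is continuous at $0$, there are countably valued Borel maps $p_i\colon\U\to\U_0$ with $\norm{u-p_i(u)}\le2^{-i}$ and $q(p_{i+1}(u)-p_i(u))\le8^{-i}$. The limit $g(u,\cdot):=\lim_ig(p_i(u),\cdot)$ exists $\mu$-a.e.; put $g=0$ where it does not. Linearity, \eqref{eq.rep} and \eqref{eq.q} pass to the limit, and \eqref{eq.q} gives continuity.
\end{proof}

The function $\delta(x,y)=\theta(x+y)-\theta(x)-\theta(y)$ obeys $|\delta(x,y)|\le12(\theta(x)^2+\theta(y)^2)$. Linearity of $L$ and \eqref{eq.rep} yield
\begin{equation}\label{eq.a}
 a(u+u')-a(u)-a(u')=\int_Z\delta\big(g(u,z),g(u',z)\big)\,\nu(dz).
\end{equation}
Hence $\rho(u+u')\le14(\rho(u)+\rho(u'))$. In the same way $\rho(cu)\le3\rho(u)$ for $|c|\le1$. In particular $\rho$ is bounded on bounded sets.

We call a predictable process $H$ with values in a separable subspace $\U\subseteq U^*$ \emph{admissible} if $\int_0^T\rho(H(s))\,ds<\infty$ a.s. For such $H$ we define the real semi-martingale
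\begin{align}
 \int_0^tH\,dL:={}&\int_0^ta(H)\,ds+\sum_j\int_0^tg(H,j)\,dW_j+\int_0^t\!\!\int_Z\theta(g(H,z))\,d\tilde N\notag\\
 &+\int_0^t\!\!\int_Z\big(g(H,z)-\theta(g(H,z))\big)\,dN.\label{eq.scalar}
\end{align}
By \eqref{eq.a} and its analogue for scalar multiples, this integral is linear in $H$. For $H=\1_{(s,t]}\1_Au$ with $A\in\F_s$ its terminal value is $\1_A(L(t)u-L(s)u)$. Lenglart's inequality shows that
\begin{equation}\label{eq.cont}
 \int_0^T\rho(H_i)\,ds\to0\text{ in probability}\quad\Longrightarrow\quad\int_0^\cdot H_i\,dL\to0\text{ in ucp}.
\end{equation}
By truncation and a monotone class argument, elementary processes are dense for the convergence on the left. Thus the integral depends neither on $\U$ nor on the choices in Lemma~\ref{le.rep}.

Finally, a map $\Psi\colon[0,T]\times\Omega\to\mathcal L(U,V)$ is called \emph{predictable} if, for every $v^*\in V^*$, the process $\Psi^*v^*$ is predictable with values in a separable subspace of $U^*$. Each path $\Psi(\cdot,\omega)$ is then a deterministic predictable process.

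\section{Decoupling by selection}\label{se.dec}

A \emph{Paley--Walsh martingale} is a finite sum $\sum_{k\le n}\eps_kv_k$, together with its partial sums, where $v_k$ is a $V$-valued function of $\eps_1,\dots,\eps_{k-1}$.

\begin{definition}
The space $V$ has $\Um$, respectively $\Up$, if there is a constant $\beta$ such that all Paley--Walsh martingales satisfy
\[
 \Norm{\sum\eps_kv_k}_2\le\beta\Norm{\sum r_kv_k}_2,\quad\text{respectively}\quad
 \Norm{\sum r_kv_k}_2\le\beta\Norm{\sum\eps_kv_k}_2 .
\]
\end{definition}

These are Garling's randomised properties \cite{G90}, restricted to Paley--Walsh martingales. A space is UMD if and only if it has both, since UMD can be tested on such martingales \cite[Th.~4.2.5]{HNVW}. The space $L^1$ has $\Um$; see \cite{CV}.

Let $d_1,\dots,d_n$ be $V$-valued and adapted to a filtration $(\G_k)_{k=0}^n$, and let $P_k$ be the conditional law of $d_k$ given $\G_{k-1}$. A \emph{decoupled tangent sequence} $(e_k)$ is a sequence, on an enlarged probability space, whose conditional law given $\G_n$ is $P_1\otimes\dots\otimes P_n$; see \cite{KW}.

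\begin{theorem}\label{th.dec}
Let $(d_k)$ be a finite, square-integrable, adapted sequence in $V$ with decoupled tangent sequence $(e_k)$.
\begin{enumerate}
\item[\rm(a)] If $V$ has $\Um$, then $\norm{\sum d_k}_2\le C\norm{\sum e_k}_2$, where $C$ depends only on $V$.
\item[\rm(b)] If $V$ has $\Up$ with constant $\beta$ and $(d_k)$ is a martingale difference sequence, then $\norm{\sum e_k}_2\le4\beta\norm{\sum d_k}_2$.
\end{enumerate}
\end{theorem}

The converse statements are trivial. Part (a) answers the question from \cite{CG} mentioned in the Introduction, and by \cite{CV} its conclusion extends to moments of every order $p\in(0,\infty)$. Part (b) is a variant of the classical argument for UMD spaces in \cite{McC}, and we claim no novelty for it. The relation between the plus-property and UMD is studied in the recent preprints \cite{vN,UMDplus}; nothing below depends on it.

\begin{proof}
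Only the joint law of the two sequences matters. As in \cite{MS}, we can therefore assume that
\[
 d_k=h_k(\xi_0,\dots,\xi_{k-1},\xi_k),\qquad e_k=h_k(\xi_0,\dots,\xi_{k-1},\xi_k'),
\]
where all $\xi_k,\xi_k'$ are independent and uniform on $[0,1]$. To see this, apply the randomisation lemma \cite[Le.~3.22]{K} successively to $P_1$, $(d_1,P_2)$, $(d_2,P_3)$, and so on.

(a) Assume first that $(d_k)$ is a martingale difference sequence, so that $h_k$ has mean zero in its last variable. By Lemma~\ref{le.geo} below, $V$ has finite cotype. Hence (G2) and Khintchine's inequality provide a constant $c$ such that, for every $m$,
\begin{equation}\label{eq.MP}
 \Norm{\sum G_kx_k}_2\le c\sqrt m\,\Norm{\sum r_kx_k}_2
\end{equation}
whenever the $G_k$ are independent sums of $m$ independent signs. Fix an integer $m\ge16\beta^2c^2$ and put $K=2^{m+1}$.

Take independent uniform variables $\xi_0$, $\xi_{k,i}$ and independent signs $\eps_{k,i,j}$, for $k\le n$, $i\le K$ and $j\le m$. Define $G_{k,i}=\sum_j\eps_{k,i,j}$, and let $i_k$ be the first index $i$ at which $G_{k,i}$ is maximal. The maximum equals $m$ with probability $1-(1-2^{-m})^K\ge3/4$, so that
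\[
 \lambda:=E[G_{k,i_k}]\ge m/2 .
\]
Put $\xi_k:=\xi_{k,i_k}$, and list the other variables $\xi_{k,i}$ in their order as $\xi_k^{(1)},\dots,\xi_k^{(K-1)}$. Given the signs, this is a fixed permutation of an i.i.d.\ array. Thus all $\xi_k$, $\xi_k^{(l)}$ are independent and uniform, and they are independent of the signs. Define
\[
 y_{k,i}:=h_k(\xi_0,\xi_1,\dots,\xi_{k-1},\xi_{k,i}),\qquad
 F:=\sum_{k,i,j}\eps_{k,i,j}\,y_{k,i}=\sum_{k,i}G_{k,i}\,y_{k,i}.
\]
The selected vectors $y_{k,i_k}$ form the sequence $(d_k)$. The remaining ones form $K-1$ decoupled tangent sequences $(e_k^{(l)})_k$. The latter have conditional mean zero given $\xi_0,\dots,\xi_n$, and the weights are independent of all these sequences. Consequently,
\begin{equation}\label{eq.lower}
 E[F\mid\xi_0,\dots,\xi_n]=\lambda\sum d_k,\qquad\text{and so}\qquad \lambda\Norm{\sum d_k}_2\le\norm F_2 .
\end{equation}

Now fix the values of $\xi_0$ and of all $\xi_{k,i}$. Then $y_{k,i}$ depends only on the signs whose first index is smaller than $k$. Hence $F$ is a Paley--Walsh martingale for the lexicographic order of the signs. Applying $\Um$ and integrating, we obtain
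\[
 \norm F_2\le\beta\Norm{\sum_{k,i}G'_{k,i}\,y_{k,i}}_2,
\]
where $G'$ is a copy of $G$ independent of everything else. These properties of $G'$ are preserved if it is permuted in the same way as the $\xi_{k,i}$. The triangle inequality and \eqref{eq.MP} give
\[
 \norm F_2\le\beta c\sqrt m\,\Big(\Norm{\sum r_kd_k}_2+(K-1)\Norm{\sum r_ke_k}_2\Big).
\]
Since $\beta c\sqrt m/\lambda\le1/2$, we conclude from \eqref{eq.lower} that
\begin{equation}\label{eq.absorb}
 \Norm{\sum d_k}_2\le\frac12\Norm{\sum r_kd_k}_2+\frac{K-1}2\Norm{\sum r_ke_k}_2 .
\end{equation}

This holds for every martingale difference sequence. Apply it to $(r_kd_k)$, whose decoupled tangent sequence is $(r_k'e_k)$. The right hand side is unchanged, and the left hand side becomes $\norm{\sum r_kd_k}_2$. Absorbing the first term yields $\norm{\sum r_kd_k}_2\le(K-1)\norm{\sum r_ke_k}_2$. Inserting this in \eqref{eq.absorb}, we arrive at
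\[
 \Norm{\sum d_k}_2\le(K-1)\Norm{\sum r_ke_k}_2\le2(K-1)\Norm{\sum e_k}_2 .
\]
The last step is the symmetrisation inequality for conditionally independent, centred variables.

For a general adapted sequence put $m_k=E[d_k\mid\G_{k-1}]$. Jensen's inequality gives $\norm{\sum m_k}_2\le\norm{\sum e_k}_2$. Applying the above to $(d_k-m_k)$ proves (a) with $C=4K$.

(b) By taking conditional expectations and passing to the limit, we can assume that the $h_k$ depend only on finitely many binary digits of each variable. We thus regard each variable as a finite string of signs. Take independent strings $\xi_0,\xi_{k,1},\xi_{k,-1}$ and signs $\eps_k$, and put $\xi_k=\xi_{k,\eps_k}$ and $\xi_k'=\xi_{k,-\eps_k}$. Reveal all signs one at a time in the order
\[
 \xi_0,\ \xi_{1,1},\ \xi_{1,-1},\ \eps_1,\ \xi_{2,1},\ \xi_{2,-1},\ \eps_2,\ \dots
\]
The conditional expectations of $\sum d_k$ form a Paley--Walsh martingale, whose difference at the step $\eps_k$ is $(d_k-e_k)/2$. Omitting terms does not increase the $L^2$-norm of a Rademacher sum, and therefore
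\[
 \Norm{\sum r_k(d_k-e_k)}_2\le2\beta\Norm{\sum d_k}_2 .
\]
If $(\tilde e_k)$ is a conditionally independent copy of $(e_k)$, then
\[
 \Norm{\sum e_k}_2\le\Norm{\sum(e_k-\tilde e_k)}_2=\Norm{\sum r_k(e_k-\tilde e_k)}_2\le2\Norm{\sum r_k(e_k-d_k)}_2,
\]
which completes the proof.
\end{proof}

The following facts go back to Garling \cite{G90}. We include proofs for the Paley--Walsh versions.

\begin{lemma}\label{le.geo}
\begin{enumerate}
\item[\rm(a)] Let $\zeta_k$ be i.i.d., symmetric and independent of the signs, with $E\zeta_k^2=1$. If $\norm{\sum\eps_kv_k}_2\le C\norm{\sum\zeta_kv_k}_2$ for all Paley--Walsh martingales, then $V$ has finite cotype.
\item[\rm(b)] If $V$ has $\Up$ with constant $\beta$, then $V$ is reflexive, and every quotient of $V$ has $\Up$ with constant $2\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In $\ell^\infty(\{-1,1\}^n)$ define $v_k(x)=x_k\prod_{j<k}\1_{\{x_j=\eps_j\}}$. Evaluation at $x=\eps$ shows that $\norm{\sum\eps_kv_k}=n$. Put $S_j=\sum_{k\le j}\eps_k\zeta_k$. Each coordinate of $\sum\zeta_kv_k$ equals $S_n$ or $2S_{j-1}-S_j$ for some $j$. Hence $\norm{\sum\zeta_kv_k}_2\le6\sqrt n$ by Doob's inequality, and (G1) gives the claim.

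(b) In a non-reflexive space of cotype $p<\infty$, the martingales from (G3) satisfy $\norm{\sum\eps_kv_k}_2\le2$, while $\norm{\sum r_kv_k}_2$ is at least a constant multiple of $n^{1/p}$. So such a space fails $\Up$. This applies to $\ell^1$. Since $\ell^1_n$ embeds isometrically in $\ell^\infty_{2^n}$, it follows from (G1) that $V$ has finite cotype, and thus that $V$ is reflexive. For a martingale in a quotient, lift its terminal value to $V$ with almost the same norm and subtract the mean.
\end{proof}

\section{Radonification of the cylindrical integral}\label{se.rad}

In this section we fix a predictable $\Psi$ and a norming sequence $(v_n^*)$. We apply Lemma~\ref{le.rep} to a subspace $\U$ containing all values of the processes $H_n:=\Psi^*v_n^*$. We say that $\Psi$ is \emph{integrable along $(v_n^*)$} if all $H_n$ are admissible and there is a $V$-valued semi-martingale $I$ with
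\[
 \dual{I}{v_n^*}=\int_0^\cdot H_n\,dL\qquad\text{for all }n\in\N .
\]

Put $\bar\mu=ds\otimes\mu$. For a predictable function $\varphi$ on $[0,T]\times\Omega\times S$ with $\int\varphi^2\,d\bar\mu<\infty$ a.s., define the local martingale
\[
 \Lambda_t(\varphi):=\sum_j\int_0^t\varphi(s,j)\,dW_j(s)+\int_0^t\!\!\int_Z\varphi(s,z)\,\tilde N(ds,dz).
\]
If $E\int\varphi^2\,d\bar\mu$ is finite, then it equals $E[\Lambda_T(\varphi)^2]$.

Let $\mathbf f(s,z):=(g(H_n(s),z))_{n\in\N}$. Put $f:=\iota^{-1}\mathbf f$ where $\mathbf f\in\iota(V)$, and $f:=0$ elsewhere. Then $f$ is predictable. Our first condition is:
\begin{enumerate}
\item[(J)] $\int_0^T\rho(H_n)\,ds<\infty$ for all $n$, we have $\mathbf f\in\iota(V)$ a.e.\ for $ds\otimes\nu$, and $\alpha:=(ds\otimes\nu)(\norm f>1)<\infty$.
\end{enumerate}
Under (J) we define
\begin{gather*}
 \varphi_n(s,j):=g(H_n(s),j),\qquad \varphi_n(s,z):=\dual{f(s,z)}{v_n^*}\1_{\{\norm{f(s,z)}\le1\}},\\
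 b_n(s):=a(H_n(s))-\int_{\{\norm{f(s,z)}>1\}}\theta\big(\dual{f(s,z)}{v_n^*}\big)\,\nu(dz),
\end{gather*}
and we consider two further conditions:
\begin{enumerate}
\item[(B)] there is a $V$-valued function $B$ of finite variation with $\dual{B(t)}{v_n^*}=\int_0^tb_n(s)\,ds$ for all $n$ and $t$;
\item[(M)] there is a $V$-valued local martingale $M$ with $\dual{M}{v_n^*}=\Lambda(\varphi_n)$ for all $n$.
\end{enumerate}
Conditions (J) and (B) concern an individual path $\Psi(\cdot,\omega)$, whereas (M) concerns the whole process.

\begin{proposition}\label{pr.split}
The process $\Psi$ is integrable along $(v_n^*)$ if and only if {\rm(J)} and {\rm(B)} hold almost surely and {\rm(M)} holds. In this case $B$ is continuous, the jumps of $M$ have norm at most $1$, and
\begin{equation}\label{eq.split}
 I=B+M+D,\qquad\text{where}\quad D(t):=\int_0^t\!\!\int_Zf\,\1_{\{\norm f>1\}}\,dN .
\end{equation}
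\end{proposition}

\begin{proof}
If (J) holds a.s., then $D$ is a finite sum. Splitting the Poisson integrals in \eqref{eq.scalar} according to whether $\norm f\le1$ gives
\begin{equation}\label{eq.weaksplit}
 \int_0^tH_n\,dL=\int_0^tb_n\,ds+\Lambda_t(\varphi_n)+\dual{D(t)}{v_n^*}.
\end{equation}
Thus the three conditions are sufficient. The process $B$ has one-sided limits, and it is adapted and continuous because $\iota B$ is. The bound on the jumps of $M$ follows from the definition of $\varphi_n$.

Conversely, let $I$ be given. By \eqref{eq.scalar}, we have $\iota\Delta I(s)=\mathbf f(s,z)$ at each atom $(s,z)$ of $N$, and $I$ has no other jumps. Hence, almost surely, $N$ has no atom in $\{\mathbf f\notin\iota(V)\}$ and only finitely many in $\{\norm f>1\}$. Passing to the compensators gives (J).

Write $I-D=M_0+A$, with a local martingale $M_0$ and a process $A$ of finite variation. The jumps of $I-D$ are bounded, and $\sup_t\norm{M_0(t)}$ is locally integrable. After localisation we can therefore assume that $A$ has integrable variation.

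We claim that $A$ has a $V$-valued predictable compensator of finite variation. Indeed, $A$ is the sum of a continuous process and a series $\sum_i\eta_i\1_{[\tau_i,T]}$, where the $\tau_i$ are stopping times, $\eta_i$ is $\F_{\tau_i}$-measurable and $\sum_iE\norm{\eta_i}<\infty$. If $\eta=\sum_lx_l\1_{C_l}$ with disjoint $C_l\in\F_\tau$, then compensating the real processes $\1_{C_l}\1_{[\tau,T]}$ produces a compensator of $\eta\1_{[\tau,T]}$ with expected variation at most $E\norm\eta$. This extends to all integrable $\eta$ by continuity, and summation proves the claim.

Consequently $I-D=M+B$, with a local martingale $M$ and a predictable process $B$ of finite variation, both starting at $0$. Uniqueness of the canonical decomposition of real special semi-martingales and \eqref{eq.weaksplit} give (B) and (M).
\end{proof}

It remains to compare (M) for $\Psi$ with (M) for the paths of $\Psi$. We first study the deterministic case.

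\begin{lemma}\label{le.tail}
Let $Y$ be an adapted c\`adl\`ag process in $V$ with $Y(0)=0$ and jumps of norm at most $1$, whose increments after each time $t$ are independent of $\F_t$. If $P(\sup_t\norm{Y(t)}>c)\le1/2$, then $P(\sup_t\norm{Y(t)}>l(2c+1))\le2^{-l}$ for all $l\in\N$.
\end{lemma}

\begin{proof}
We have $P(\sup_{t\ge\tau}\norm{Y(t)-Y(\tau)}>2c\mid\F_\tau)\le1/2$ for deterministic $\tau$, and hence for all stopping times by approximation from the right. Apply this to the first time at which $\norm Y$ exceeds $l(2c+1)$, and use induction.
\end{proof}

Let $\X$ be the closed subspace of all $\xi\in L^2_P(\Omega;V)$ such that, for each $n$, we have $\dual{\xi}{v_n^*}=\Lambda_T(\varphi_n)$ for some deterministic $\varphi_n\in L^2(\bar\mu)$. We call these functions the \emph{kernels} of $\xi$. The martingale $\xi_t:=E[\xi\mid\F_t]$ takes values in $\X$, with kernels $\1_{[0,t]}\varphi_n$. By Lemma~\ref{le.tail}, a deterministic integrand satisfying (J) obeys (M) if and only if its functions $\varphi_n$ are the kernels of an element of $\X$. Thus (M) holds for almost all paths of $\Psi$ if and only if:
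\begin{enumerate}
\item[(M$'$)] for almost every $\omega$ there is $\xi(\omega)\in\X$ with kernels $\varphi_n(\cdot,\omega,\cdot)$.
\end{enumerate}

Choose finite families $\mathcal P_l$ of disjoint subsets of $S$ of finite positive measure, each set being a point of $\mathcal J$ or a subset of $Z$. We require that every member of $\mathcal P_l$ is, up to a null set, a union of members of $\mathcal P_{l+1}$, and that their indicators together span a dense subspace of $L^2(\mu)$. A \emph{cell of level $l$} is a set
\[
 \Delta=\big((k-1)T2^{-l},\,kT2^{-l}\big]\times C,\qquad 1\le k\le2^l,\quad C\in\mathcal P_l .
\]
Let $\Delta^+$ be the cell obtained by replacing $k$ with $k+1$, and put $\Delta^+=\emptyset$ if $k=2^l$. Write $\Lambda(\Delta)=\Lambda_T(\1_\Delta)$, and define for $\xi\in\X$
\[
 x_\Delta(\xi):=\frac{E[\Lambda(\Delta)\xi]}{\bar\mu(\Delta)},\qquad
 A_l\xi:=\sum_\Delta x_\Delta(\xi)\Lambda(\Delta),\qquad
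 T_l\xi:=\sum_\Delta x_\Delta(\xi)\Lambda(\Delta^+),
\]
where the sums run over the cells of level $l$. Note that $\dual{x_\Delta(\xi)}{v_n^*}$ is the average of the kernel $\varphi_n$ over $\Delta$. Averaging followed by a shift in time is used in the Gaussian case in \cite{NVW}.

\begin{lemma}\label{le.approx}
The operators $A_l$ and $T_l$ are contractions on $\X$ and converge strongly to the identity. The space $\X$ is separable, and $t\mapsto\xi_t$ is continuous in $\X$ for each $\xi\in\X$.
\end{lemma}

\begin{proof}
Let $\mathcal H_l$ be generated by the variables $\Lambda(\Delta)$ of level $l$. For $\varphi\in L^2(\bar\mu)$ we have
\[
 E[\Lambda_T(\varphi)\mid\mathcal H_l]=\sum_\Delta\frac{\Lambda(\Delta)}{\bar\mu(\Delta)}\int_\Delta\varphi\,d\bar\mu .
\]
For the Gaussian part this is an orthogonal projection. For the Poisson part it holds because, given their number, the points in a cell are i.i.d.\ with law proportional to $\bar\mu$. It follows that $A_l\xi=E[\xi\mid\mathcal H_l]$ and that $\iota\xi$, and hence $\xi$, is measurable for the completion of $\bigvee_l\mathcal H_l$. Martingale convergence gives $A_l\xi\to\xi$. So the elements $x\Lambda(\Delta)$ span a dense subspace, and $\X$ is separable.

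By stationarity, $T_l\xi$ has the law of the sum $A_l\xi$ with its last time layer omitted. This layer is independent of the others and centred, so that $\norm{T_l\xi}_2\le\norm\xi_2$. The remaining assertions are clear for $\xi=x\Lambda(\Delta)$ and follow in general by density.
\end{proof}

\begin{proposition}\label{pr.mart}
Assume that {\rm(J)} holds almost surely.
\begin{enumerate}
\item[\rm(a)] If $V$ has $\Um$, then {\rm(M$'$)} implies {\rm(M)}, and for all $c,\eps>0$
\begin{equation}\label{eq.Mtail}
 P\Big(\sup_{t\le T}\norm{M(t)}>\eps\Big)\le\frac{4C^2c^2}{\eps^2}+P\big(\norm\xi_\X\ge c\big).
\end{equation}
\item[\rm(b)] If $V$ has $\Up$, then {\rm(M)} implies {\rm(M$'$)}.
\end{enumerate}
\end{proposition}

\begin{proof}
Call $\Phi=\sum_\Delta y_\Delta\1_\Delta$ \emph{simple} if the cells have a common level and each $y_\Delta$ is square-integrable and measurable at the left end point of $\Delta$. Consider
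\[
 \Lambda_T(\Phi)(\omega)=\sum_\Delta y_\Delta(\omega)\Lambda(\Delta)(\omega),\qquad
 \Lambda'_T(\Phi)(\omega,\omega')=\sum_\Delta y_\Delta(\omega)\Lambda(\Delta)(\omega').
\]
Grouped by time intervals, the terms of the first sum form a martingale difference sequence. Those of the second form its decoupled tangent sequence on $\Omega\times\Omega$. Hence Theorem~\ref{th.dec} applies to this pair.

(a) The vector $\iota x_\Delta(\xi_t(\omega))$ consists of the averages of $\1_{[0,t]}\varphi_n(\omega)$ over $\Delta$, and so it is $\F_t$-measurable in $\omega$. By Lemma~\ref{le.approx}, $(t,\omega)\mapsto\xi_t(\omega)$ is an adapted, continuous $\X$-valued process starting at $0$. Define
\[
 \tau_c:=\inf\{t:\norm{\xi_t}_\X\ge c\}\wedge T,\qquad \eta(\omega):=\xi_{\tau_c(\omega)}(\omega).
\]
Then $\norm\eta_\X\le c$, and $\eta$ has the predictable kernels $\1_{[0,\tau_c]}\varphi_n$. Thus $x_\Delta(\eta)$ is bounded and measurable at the left end point of $\Delta^+$. It follows that $\Phi_l:=\sum_\Delta x_\Delta(\eta)\1_{\Delta^+}$ is simple, and $\Lambda_T'(\Phi_l)(\omega,\cdot)=T_l\eta(\omega)$. Theorem~\ref{th.dec}(a), Lemma~\ref{le.approx} and dominated convergence give
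\[
 \norm{\Lambda_T(\Phi_l)-\Lambda_T(\Phi_{l'})}_2^2\le C^2E\norm{T_l\eta-T_{l'}\eta}_\X^2\to0\qquad\text{as }l,l'\to\infty .
\]
The limit $F_c$ of $\Lambda_T(\Phi_l)$ satisfies $\norm{F_c}_2\le Cc$. Moreover, $\dual{\Phi_l}{v_n^*}$ is the $n$-th kernel of $T_l\eta$, so it converges to $\1_{[0,\tau_c]}\varphi_n$ in $L^2(P\otimes\bar\mu)$. Therefore
\[
 \dual{E[F_c\mid\F_t]}{v_n^*}=\Lambda_{t\wedge\tau_c}(\varphi_n).
\]
These martingales are consistent for different $c$, and $\tau_c=T$ on $\{\norm\xi_\X<c\}$. They define the required local martingale $M$, and Doob's inequality gives \eqref{eq.Mtail}.

(b) Let $\tau_c=\inf\{t:\norm{M(t)}\ge c\}\wedge T$. Almost surely $\tau_c=T$ for large $c$, and the jumps of $M$ are bounded. Replacing $\varphi_n$ by $\1_{[0,\tau_c]}\varphi_n$, we can assume that $M$ is bounded. Then $\varphi_n\in L^2(P\otimes\bar\mu)$.

Let $\pi_n$ be the quotient map onto the finite-dimensional space $V_n=V/\bigcap_{i\le n}\ker v_i^*$. By the It\^o isometry, the functions $\varphi_i$ satisfy every linear relation which holds among the $v_i^*$. Hence there is a predictable $\Phi_n\in L^2(P\otimes\bar\mu;V_n)$ with $\dual{\Phi_n}{v_i^*}=\varphi_i$ for $i\le n$, and $\Lambda_T(\Phi_n)=\pi_nM(T)$. In finite dimensions the simple functions are dense, and both $\Lambda_T$ and $\Lambda_T'$ extend continuously. So Theorem~\ref{th.dec}(b) and Lemma~\ref{le.geo}(b) show that $\eta_n:=\Lambda'_T(\Phi_n)$ obeys
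\[
 \norm{\eta_n}_2\le8\beta\norm{M(T)}_2\qquad\text{for all }n\in\N.
\]
The canonical contraction $V_{n+1}\to V_n$ maps $\eta_{n+1}$ to $\eta_n$. Thus $\norm{\eta_n}$ increases, and $\sup_n\norm{\eta_n}$ belongs to $L^2(P\otimes P)$.

For almost every $(\omega,\omega')$ choose $y_n\in V$ with $\pi_ny_n=\eta_n$ and $\norm{y_n}\le\norm{\eta_n}+1/n$. Since $V$ is reflexive, $(y_n)$ has a weak cluster point $\xi(\omega,\omega')$. It satisfies $\pi_n\xi=\eta_n$ for all $n$ and $\norm\xi\le\sup_n\norm{\eta_n}$. The map $\xi$ is measurable because $\iota\xi$ is. By Fubini's theorem, for almost every $\omega$ the variable $\xi(\omega,\cdot)$ lies in $\X$ and has kernels $\varphi_n(\cdot,\omega,\cdot)$.
\end{proof}

\section{The stochastic integral}\label{se.int}

We define the vector-valued integral by duality, as is done for Brownian motion in \cite{NVW} and for deterministic integrands in \cite{R}.

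\begin{definition}
A predictable process $\Psi\colon[0,T]\times\Omega\to\mathcal L(U,V)$ is \emph{$L$-integrable} if $\Psi^*v^*$ is admissible for every $v^*\in V^*$ and there is a $V$-valued semi-martingale $I(\Psi)$ such that
\[
 \dual{I(\Psi)}{v^*}=\int_0^\cdot\Psi^*v^*\,dL\qquad\text{for every }v^*\in V^* .
\]
It is \emph{pathwise $L$-integrable} if the deterministic function $\Psi(\cdot,\omega)$ is $L$-integrable for almost every $\omega$.
\end{definition}

The integral is unique up to indistinguishability and linear in $\Psi$. The following is the main result.

\begin{theorem}\label{th.main}
Let $V$ be a separable Banach space and $W$ a real Brownian motion.
\begin{enumerate}
\item[\rm(a)] The following are equivalent:
 \begin{enumerate}
 \item[\rm(i)] $V$ has $\Um$;
 \item[\rm(ii)] for every cylindrical L\'evy process $L$ in any Banach space $U$, each pathwise $L$-integrable process with values in $\mathcal L(U,V)$ is $L$-integrable;
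 \item[\rm(iii)] each pathwise $W$-integrable process in $V$ is $W$-integrable.
 \end{enumerate}
 In this case, if $\Psi_1,\Psi_2,\dots$ are pathwise $L$-integrable and $I(\Psi_i(\cdot,\omega))\to0$ in ucp for almost every $\omega$, then $I(\Psi_i)\to0$ in ucp.
\item[\rm(b)] The following are equivalent:
 \begin{enumerate}
 \item[\rm(i)] $V$ has $\Up$;
 \item[\rm(ii)] for every cylindrical L\'evy process $L$ in any Banach space $U$, each $L$-integrable process with values in $\mathcal L(U,V)$ is pathwise $L$-integrable;
 \item[\rm(iii)] each $W$-integrable process in $V$ is pathwise $W$-integrable.
 \end{enumerate}
\item[\rm(c)] Integrability and pathwise integrability coincide for all cylindrical L\'evy processes if and only if $V$ is UMD.
\end{enumerate}
\end{theorem}

The proof needs three more ingredients. The first passes from a countable set of functionals to the whole dual space.

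\begin{lemma}\label{le.dense}
If $(v_n^*)$ is dense in the unit ball of $V^*$, then every deterministic function $\psi$ which is integrable along $(v_n^*)$ is $L$-integrable.
\end{lemma}

\begin{proof}
With the notation of Proposition~\ref{pr.split}, define
\[
 w(x):=x\Var(B)+x^2\norm{M(T)}_2^2+2\int_{\{\norm f>1\}}\big(1\wedge x\norm f\big)\,d\nu\,ds,\qquad x\ge0 .
\]
By Lemma~\ref{le.tail} this function is finite. It is continuous, and $w(0)=0$. The definitions of $b_n$ and $\varphi_n$ together with \eqref{eq.q} show that
\[
 \int_0^T\rho(\psi^*v^*)\,ds\le w(\norm{v^*})
\]
for $v^*=v_n^*$. Continuity of $\rho$ and Fatou's lemma extend this to the whole unit ball. So all $\psi^*v^*$ are admissible. If $v^*_{n_i}\to v^*$, then $\int\psi^*(v^*-v^*_{n_i})\,dL\to0$ by \eqref{eq.cont}, which gives $\int\psi^*v^*\,dL=\dual{I}{v^*}$.
\end{proof}

The second ingredient is the good-$\lambda$ method of Burkholder and Gundy \cite{BG}. Let $\zeta_k$ be as in Lemma~\ref{le.geo}(a). For a Paley--Walsh martingale of length $n$ put
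\[
 F_k:=\max_{j\le k}\Norm{\sum_{i\le j}\eps_iv_i},\qquad
 R_k:=\Big(E_\zeta\Norm{\sum_{i\le k}\zeta_iv_i}^2\Big)^{1/2},
\]
where $E_\zeta$ integrates over the $\zeta_i$ only.

\begin{lemma}\label{le.goodlambda}
Let $(X,Y)$ be $(F,R)$ or $(R,F)$. Suppose that there is no constant $C$ such that $\norm{X_n}_2\le C\norm{Y_n}_2$ for all Paley--Walsh martingales. Then for each $\delta>0$ there is a Paley--Walsh martingale with $Y_n\le\delta$ everywhere and $P(X_n>1)>1/10$.
\end{lemma}

\begin{proof}
Assume that the conclusion fails for some $\delta$, and put $\eta=\min(\delta/6,1/2)$. Both functionals are adapted and non-decreasing. At step $k$ they increase by at most $\norm{v_k}$, and their value is at least $\norm{v_k}/2$. For a given martingale and $\lambda>0$, define the stopping times
\begin{align*}
 \tau&:=\min\{k:X_k>\lambda\}\wedge n,\\
 \sigma&:=\min\{k\ge0:Y_k>\eta\lambda\text{ or }\norm{v_{k+1}}>2\eta\lambda\}\wedge n,
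\end{align*}
where $v_{n+1}=0$. Let $X'$ and $Y'$ be the terminal values of the functionals for the coefficients $\1_{\{\tau<k\le\sigma\}}v_k$. Then $Y'\le2Y_\sigma\le6\eta\lambda\le\delta\lambda$ everywhere. Conditioning on the signs up to $\tau$ and rescaling, we obtain
\[
 P(X'>\lambda)\le\tfrac1{10}P(X_n>\lambda).
\]
On $\{X_n>3\lambda,\,Y_n\le\eta\lambda\}$ we have $\sigma=n$ and $X_\tau\le2\lambda$, so that $X'\ge X_n-X_\tau>\lambda$. Hence
\[
 P(X_n>3\lambda)\le\tfrac1{10}P(X_n>\lambda)+P(Y_n>\eta\lambda).
\]
Integration against $2\lambda\,d\lambda$ yields $(\frac19-\frac1{10})E[X_n^2]\le\eta^{-2}E[Y_n^2]$, a contradiction.
\end{proof}

The third ingredient embeds these martingales in Brownian motion by means of exit times, a device going back in this context to Garling \cite{G86}.

\begin{proposition}\label{pr.counter}
Let $W$ be a real Brownian motion.
\begin{enumerate}
\item[\rm(a)] If $V$ fails $\Um$, then some $V$-valued process is pathwise $W$-integrable but not $W$-integrable.
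\item[\rm(b)] If $V$ fails $\Up$, then some $V$-valued process is $W$-integrable although almost none of its paths is.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $h(s)=(T-s)^{-1/2}$. The process $\hat W(t)=\int_0^th\,dW$, $t<T$, is a Brownian motion run with the clock $\int_0^th^2\,ds$, which tends to infinity. Let $\sigma_0=0$, and let $\sigma_k$ be the first time after $\sigma_{k-1}$ at which $|\hat W-\hat W(\sigma_{k-1})|=1$. Then $\sigma_k<T$ and $\sigma_k\uparrow T$ almost surely. By the strong Markov property and symmetry, the variables
\[
 \eps_k:=\hat W(\sigma_k)-\hat W(\sigma_{k-1}),\qquad \ell_k:=\int_{\sigma_{k-1}}^{\sigma_k}h^2\,ds,\qquad k\in\N,
\]
are all independent. The $\eps_k$ are symmetric signs. The $\ell_k$ have a common continuous law with mean $1$ and all moments.

Given a sequence of Paley--Walsh martingales, realise them on consecutive disjoint blocks $K_1,K_2,\dots$ of these signs. With their coefficients $v_k$, define the predictable process
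\[
 \Psi(s):=h(s)\sum_kv_k\1_{(\sigma_{k-1},\sigma_k]}(s)\quad\text{for }s<T,\qquad\Psi(T):=0 .
\]
On each $[0,\sigma_k]$ it has finite-dimensional range, and its integral up to $\sigma_k$ is $\sum_{j\le k}\eps_jv_j$. For fixed $\omega$, the Wiener integral of the path $\Psi(\cdot,\omega)$ over the $i$-th block has $L^2$-norm
\[
 \Gamma_i(\omega)=\Big(E_\gamma\Norm{\sum_{k\in K_i}\gamma_k\,\ell_k(\omega)^{1/2}\,v_k(\omega)}^2\Big)^{1/2},
\]
where the $\gamma_k$ are independent standard Gaussian variables. We write $F^i$ and $R^i$ for the terminal values of the functionals $F$ and $R$ on the $i$-th block. Quantities belonging to different blocks are independent.

(a) Let $\zeta_k$ be distributed as $\gamma_1\ell_1^{1/2}$. An inequality $\norm{F_n}_2\le C\norm{R_n}_2$ would imply finite cotype by Lemma~\ref{le.geo}(a), and then $\Um$ by (G2). So Lemma~\ref{le.goodlambda} provides blocks with $R^i\le2^{-i}$ and $P(F^i>1)>1/10$.

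Since $E[\Gamma_i^2]=E[(R^i)^2]\le4^{-i}$, we have $\sum_i\Gamma_i<\infty$ almost surely. For such $\omega$ the Wiener integrals over the blocks are summable as $L^2$-martingales, and the path is $W$-integrable. On the other hand, the Borel--Cantelli lemma shows that $F^i>1$ infinitely often. Hence $\sum_{j\le k}\eps_jv_j$ diverges almost surely. An integral $I(\Psi)$ would have no left limit at $T$, so it cannot exist.

(b) Let $\zeta_k$ be standard Gaussian. An inequality $\norm{R_n}_2\le C\norm{F_n}_2$ would imply $\Up$, by Doob's inequality and because Gaussian sums dominate Rademacher sums. So there are blocks with $F^i\le2^{-i}$ everywhere and $P(R^i>1)>1/10$.

Between $\sigma_{k-1}$ and $\sigma_k$, the integral over the $i$-th block is a convex combination of the two possible next values of the block martingale. It is therefore bounded by $2^{-i}$. The sum over all blocks converges uniformly to a bounded continuous martingale $M$ on $[0,T]$, and
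\[
 E\int_0^T\dual{\Psi}{v^*}^2\,ds=E\big[\dual{M(T)}{v^*}^2\big]<\infty\qquad\text{for all }v^*\in V^*.
\]
Thus $\Psi$ is $W$-integrable.

Let $\lambda>0$ be the median of $\ell_1$, and put $K_i^+=\{k\in K_i:\ell_k\ge\lambda\}$. Given the signs, $K_i^+$ and $K_i\setminus K_i^+$ have the same law. By the triangle inequality, the Gaussian sum $\sum_{k\in K_i^+}\gamma_kv_k$ has $L^2$-norm at least $R^i/2$ with conditional probability at least $1/2$. The contraction principle gives $P(\Gamma_i>\lambda^{1/2}/2)\ge1/20$. Hence, almost surely, $\Gamma_i$ does not tend to $0$. The integral of an integrable path is continuous in $L^2$ on $[0,T]$ by Lemmas~\ref{le.tail} and~\ref{le.approx}, which forces $\Gamma_i\to0$. So almost no path is integrable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.main}]
In both (a) and (b), the implication (ii)$\Rightarrow$(iii) is trivial, and (iii)$\Rightarrow$(i) is Proposition~\ref{pr.counter}. Part (c) follows from (a) and (b).

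(a), (i)$\Rightarrow$(ii). Let $\Psi$ be pathwise integrable and let $(v_n^*)$ be any norming sequence. Proposition~\ref{pr.split}, applied to the paths, shows that (J) and (B) hold almost surely and that (M$'$) holds. Proposition~\ref{pr.mart}(a) gives (M). Hence $\Psi$ is integrable along $(v_n^*)$, with an integral $I$. Given $v^*$ in the unit ball, repeat the argument with the norming sequence $(v^*,v_1^*,v_2^*,\dots)$. The new integral agrees with $I$ under every $v_n^*$, so it equals $I$. Thus $\Psi^*v^*$ is admissible and $\dual{I}{v^*}=\int\Psi^*v^*\,dL$.

For the convergence statement, choose one subspace $\U$ for all $\Psi_i$, and let $\alpha_i$, $B_i$, $\xi_i$ be the associated objects of Section~\ref{se.rad}. Fix $\omega$ such that $Y_i:=I(\Psi_i(\cdot,\omega))\to0$ in ucp. The probability that $Y_i$ has no jump of norm larger than $1$ is $\exp(-\alpha_i(\omega))$, so that $\alpha_i(\omega)\to0$. By \eqref{eq.split}, the sum of $B_i(\cdot,\omega)$ and the martingale generated by $\xi_i(\omega)$ then tends to $0$ in ucp. By Lemma~\ref{le.tail} its supremum tends to $0$ in $L^2$. Taking expectations separates the two terms, and we obtain
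\[
 \alpha_i\to0,\qquad\sup_t\norm{B_i(t)}\to0,\qquad\norm{\xi_i}_\X\to0\qquad\text{almost surely}.
\]
Now consider the decomposition \eqref{eq.split} of $I(\Psi_i)$. Its martingale part tends to $0$ in ucp by \eqref{eq.Mtail}. By Lenglart's inequality, the probability that its part $D$ is non-zero is at most $\delta+P(\alpha_i\ge\delta)$ for every $\delta>0$. Hence $I(\Psi_i)\to0$ in ucp.

(b), (i)$\Rightarrow$(ii). By Lemma~\ref{le.geo}(b), $V$ is reflexive, so we can choose $(v_n^*)$ dense in the unit ball of $V^*$. If $\Psi$ is integrable, then Proposition~\ref{pr.split} gives (J), (B) and (M), and Proposition~\ref{pr.mart}(b) gives (M$'$). By Proposition~\ref{pr.split} again, almost every path is integrable along $(v_n^*)$. Lemma~\ref{le.dense} completes the proof.
\end{proof}

Theorem~\ref{th.main} reduces integrability to the deterministic conditions (J), (B) and (M$'$). How explicit the last one can be made depends on what is known about Gaussian and L\'evy measures on $V$; for L\'evy measures on $L^p$-spaces see \cite{vNR}. We finish with the case of a Hilbert space $V$.

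Let $\phi\in\mathcal L(U,V)$. Suppose that there is a $V$-valued L\'evy process $Y$ with $\dual{Y}{v}=L(\phi^*v)$ for all $v\in V$, and let $(b_\phi,Q_\phi,\nu_\phi)$ be its characteristics for truncation at the closed unit ball. We then put
\[
 \kappa(\phi):=\norm{b_\phi}+\operatorname{tr}Q_\phi+\int_V\big(1\wedge\norm x^2\big)\,\nu_\phi(dx).
\]
If there is no such process we put $\kappa(\phi):=\infty$.

\begin{corollary}\label{co.hilbert}
Let $V$ be a separable Hilbert space. A predictable process $\Psi$ in $\mathcal L(U,V)$ is $L$-integrable if and only if $\int_0^T\kappa(\Psi(s))\,ds<\infty$ almost surely. If $\Psi_i$ are $L$-integrable and $\int_0^T\kappa(\Psi_i(s))\,ds\to0$ in probability, then $I(\Psi_i)\to0$ in ucp.
\end{corollary}

\begin{proof}
By Theorem~\ref{th.main} and a subsequence argument, it suffices to consider deterministic integrands $\psi$. Let $(v_n^*)$ be dense in the unit ball and contain an orthonormal basis $(v_n^*)_{n\in K}$. Define
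\[
 \tilde\kappa(s):=\sup_n|b_n(s)|+\sum_{n\in K}\int_S\varphi_n(s,\cdot)^2\,d\mu+\nu\big(\norm{f(s,\cdot)}>1\big)
\]
if $\mathbf f(s,\cdot)\in\iota(V)$ holds $\nu$-a.e.\ and the last term is finite, and $\tilde\kappa(s):=\infty$ otherwise. In the first case, $b_n(s)$ and $\varphi_n(s,\cdot)$ are the values at $v_n^*$ of bounded linear maps from $V$ to $\R$ and to $L^2(\mu)$, by Lemma~\ref{le.rep} and \eqref{eq.a}. In particular $b_n(s)=\dual{b(s)}{v_n^*}$ for some $b(s)\in V$.

Under (J), Condition (B) holds if and only if $\int_0^T\norm{b(s)}\,ds<\infty$. By the It\^o isometry, (M$'$) holds if and only if $\sum_{n\in K}\int\varphi_n^2\,d\bar\mu<\infty$. Moreover, $\rho(\psi(s)^*v_n^*)\le4\tilde\kappa(s)$. Proposition~\ref{pr.split} and Lemma~\ref{le.dense} thus show that $\psi$ is integrable if and only if $\int_0^T\tilde\kappa(s)\,ds<\infty$.

Applying this to the constant function with value $\psi(s)$, and reading off the characteristics from \eqref{eq.split}, we find $\tilde\kappa(s)=\kappa(\psi(s))$. Finally, $\alpha$, $\Var(B)$ and $\norm{M(T)}_2^2$ are all bounded by $\int_0^T\tilde\kappa(s)\,ds$, which gives the convergence statement.
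\end{proof}

\begin{remark}
Let $U$ also be a separable Hilbert space. On Hilbert--Schmidt operators, $\kappa$ is comparable to the function $k_L+l_L$ of \cite[Sec.~3]{BR}. For Hilbert--Schmidt valued integrands, Corollary~\ref{co.hilbert} therefore gives the criterion of \cite{BR}.

It is also shown there that this function is finite and tends to $0$ with the Hilbert--Schmidt norm. Since $\kappa(2\phi)\le12\kappa(\phi)$, it follows that $\kappa$ is bounded on Hilbert--Schmidt balls. Hence every adapted c\`agl\`ad Hilbert--Schmidt valued process $\Psi$ is integrable. On simple processes the integral is that of \cite{JR}, because both are the limit in probability obtained from coefficients with finitely many values.

Suppose that simple processes $\Psi_i$ converge to $\Psi$ in probability in the Skorokhod metric. Along subsequences, the paths of $\Psi_i-\Psi$ are almost surely uniformly bounded and tend to $0$ outside a countable set. Thus $\int_0^T\kappa(\Psi_i-\Psi)\,ds\to0$ in probability, and $I(\Psi_i)\to I(\Psi)$ in ucp. This recovers \cite[Th.~5.1]{JR}, with convergence uniformly in time.
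\end{remark}

\end{document}
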